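\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\X}{\mathbf X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\face}{\operatorname{face}}
\newcommand{\monic}{\operatorname{monic}}

\title{Low Individual Degree Factors of Sparse Polynomials\\ via Power Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Bhattacharjee, Kothary, Rai and
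Saraf~\cite{BKRS26} on factoring an $n$-variate polynomial $f$ with $s$ terms.
Both concern the factors of $f$ that no variable divides.
\begin{enumerate}
\item If $f$ has individual degree at most $d$, and the characteristic is $0$ or
exceeds $d$, then one can construct at most $s^d$ constant-depth circuits, among
which all these factors occur, in deterministic time $\poly(n,s^d)$.
\item Over any field, and with no restriction on the degree of $f$, one can list
candidates for all these factors of bounded individual degree in deterministic
quasipolynomial time.
\end{enumerate}
The first proof rests on one congruence. Near a suitable point, and to any
prescribed order, the power sums of the roots of a factor are linear combinations,
with constant coefficients, of the power sums of the roots of the whole
polynomial. The coefficients come from the Chinese remainder theorem. This removes
the need for power series roots, Furstenberg's theorem, and a descent from an
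extension field. The first proof also needs no hitting sets.
\end{abstract}

\section{Introduction}

Multivariate polynomials can be factored efficiently with
randomness~\cite{vzGK85,Kal89}. No deterministic polynomial-time algorithm is
known, even when the input is sparse, that is, written out as a short sum of
terms. One obstacle is that a factor can have many more terms than the input.

More is known when the individual degree is bounded. Bhargava, Saraf and
Volkovich~\cite{BSV20} proved that the factors of an $s$-sparse polynomial of
individual degree $d$ have $s^{O(d^2\log n)}$ terms, and found them in
quasipolynomial time. Chuyoon and Shpilka~\cite{CS26} showed that at most $s^d$ of
the factors are divisible by no variable, and found the sparse ones among them in
polynomial time. For inputs of large degree, the factors of constant total degree
can be found in quasipolynomial time~\cite{KRS24,DST24}.

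Bhattacharjee, Kothary, Rai and Saraf~\cite{BKRS26} recently showed how to produce
a short list containing \emph{every} factor of bounded individual degree, up to
monomials. The list may also contain entries that are not factors. Their
polynomial-time algorithm builds on the closure of constant-depth circuits under
factoring~\cite{BKRRSS25a}. It lifts univariate roots to power series, expresses
these series through a version of Furstenberg's theorem~\cite{Fur67} for multiple
roots, and returns to the base field with a theorem on symmetric functions of
roots~\cite{AW24,BKRRSS25b}. We show that a short computation with power sums does
the work of all three steps.

\subsection{Our Results}

Factors are considered up to nonzero scalars, and logarithms are to base $2$. A
polynomial is \emph{monomial-free} if no variable divides it. As
in~\cite{BKRS26}, running times omit the cost of factoring univariate
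polynomials, of degree at most $d$ in Theorem~\ref{thm:main1} and at most $D$ in
Theorem~\ref{thm:main2}.

\paragraph{Inputs of bounded individual degree.}

\begin{theorem}[Main Theorem 1]\label{thm:main1}
Let $\F$ have characteristic $0$ or greater than $d$. There is a deterministic
algorithm that, given a nonzero $s$-sparse $f\in\F[X_1,\dots,X_n]$ of individual
degree at most $d$, runs in time $\poly(n,s^d)$ and outputs the largest monomial
dividing $f$ and a list $\cL$ of at most $s^d$ circuits. Every monomial-free factor
of $f$ is computed by a circuit in $\cL$.

The circuits are division-free, have size $\poly(n,s,d)$, and have depth bounded by
an absolute constant. They are over $\F$ if $|\F|\ge\poly(n,s,d)$, and over an
extension of that size otherwise.
\end{theorem}

This is Main Theorem~1 of~\cite{BKRS26} with slightly better bounds: the time
stated there is $\poly(s^d,d!,n)$ and the size is $\poly(s^d,n)$. Our proof assumes
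only textbook algebra.

\paragraph{General sparse inputs.}
Write $\binom{D}{\le d}=\sum_{i=0}^d\binom Di$. The next statement combines Main
Theorem~2 of~\cite{BKRS26} with the divisor bound of that paper.

\begin{theorem}[Main Theorem 2]\label{thm:main2}
Let $\F$ be any field, let $n\ge2$, and let $f\in\F[X_1,\dots,X_n]$ be nonzero and
$s$-sparse, of individual degree at most $D$. Then $f$ has at most
$\binom{D}{\le d}^{\log s}$ monomial-free factors of individual degree at most $d$.
A list containing all of them, and consisting of at most
$\binom{D}{\le d}^{\log s}$ polynomials with at most $s^{4d^2\log n}$ terms each,
can be computed deterministically in time
$\poly\bigl(n,\,s^{d^2\log n},\,\binom{D}{\le d}^{\log s}\bigr)$.
\end{theorem}

Here we also use two standard algorithms, sparse interpolation and bivariate
factoring. The ingredients of this second proof are those of~\cite{BKRS26}. The
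saving is that it needs no recursion on lists and no case distinction.

\subsection{Proof Overview}

We outline the proof of Theorem~\ref{thm:main1} and say where each idea comes from.

\paragraph{Step 1: A product formula.}
Choose a variable, and keep either the terms of $f$ in which it has the largest
exponent or those in which it has the smallest, whichever are fewer. After
$r\le\log s$ rounds one term remains. The rounds give monic polynomials
$F_1,\dots,F_r\in\F(\X)[Y]$ of degree at most $d$, and every factor of $f$ has the
form
\[
   g=(\text{a term of }g)\cdot G_1(1)\cdots G_r(1),\qquad G_j\mid F_j .
\]
The halving idea is due to~\cite{BKRS26}, and recursion on an extreme coefficient
appears earlier in~\cite{Oli16,BSV20,CS26}. Writing the outcome as one identity
replaces normalization, reverse normalization and the recursive merging of lists.

\paragraph{Step 2: One good point.}
We find a point $\alpha$ at which no two distinct roots of an $F_j$ collide. The
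criterion is the rank of a Sylvester matrix, as in~\cite{BV25,CS26,BKRS26}. We
expand the relevant minors and choose $\alpha$ one coordinate at a time.

\paragraph{Step 3: Power sums of a factor.}
This is the main simplification. Let $p_l(F)$ be the sum of the $l$-th powers of
the roots of $F$, and let $G$ divide $F$. Suppose that $w=\sum_bw_bY^b\in\F[Y]$ is
close to $1$ at the roots of $G$ and close to $0$ at the other roots of $F$. Then
$p_l(G)$ is close to $\sum_bw_b\,p_{l+b}(F)$. Such a $w$ can be computed from the
values of $F$ and $G$ at $\X=\alpha$, and repeated roots only require replacing $1$
by a ratio of multiplicities.

For example, take $F=(Y-X)(Y-1)$, $G=Y-X$ and $\alpha=0$. The polynomial
$w=1-3Y^2+2Y^3$ is $1$ modulo $Y^2$ and $0$ modulo $(Y-1)^2$, and
\[
   p_1(F)-3p_3(F)+2p_4(F)=X-3X^3+2X^4\equiv p_1(G)\pmod{X^2}.
\]

Coefficients and power sums can be converted into each other in constant depth. We
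take this fact, and the use of power sums to add up a polynomial over a set of
roots, from Andrews and Wigderson~\cite{AW24} (see also~\cite{SW01}). The
polynomial $w$ comes from the classical lifting of idempotents, and the congruence
is an algebraic counterpart of the contour-integral method of Delves and
Lyness~\cite{DL67}. Weighted power sums also underlie the recombination step
in~\cite{BKRRSS26}, where they are formed from power series roots.

\paragraph{Step 4: The missing term.}
We now have a circuit that agrees near $\alpha$ with $g$ divided by one of its
terms. The exponents of that term can be read off the $n$ axis-parallel lines
through $\alpha$. One truncation then gives $g$.

\subsection{Organization}

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:product} proves
the product formula and Section~\ref{sec:monic} the congruence.
Theorem~\ref{thm:main1} is proved in Section~\ref{sec:main1}.
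Theorem~\ref{thm:main2} is proved in Section~\ref{sec:main2}, which does not depend
on Sections~\ref{sec:monic} and~\ref{sec:main1}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Conventions.}
We write $\X=(X_1,\dots,X_n)$, and $[Z^l]P$ for the coefficient of $Z^l$ in $P$.
Roots lie in an algebraic closure and are used only in the analysis. Both theorems
are trivial when $f$ is a single term, so we assume $s\ge2$ and $d\ge1$. A finite
field with too few elements for the interpolations below is replaced by an
extension that is just large enough. We count field operations. Over $\Q$ we use
small integers as evaluation points. All numbers then have polynomial bit length,
since they arise from determinants and constant-depth circuits of polynomial size
and from the standard algorithms that we call.

\subsection{Algebraic Circuits}

Circuits have $+$ and $\times$ gates of unbounded fan-in, and their size is the
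number of wires. The following use of interpolation is usually credited to Ben-Or.

\begin{lemma}\label{lem:interp}
Given a circuit $C$ of size $S$ for a polynomial of degree at most $E<|\F|$, one
can construct, in time $\poly(n,S,E)$ and adding $O(1)$ to the depth, a circuit for
\begin{enumerate}
\item $[Z^l]C$, where $Z$ is one of the variables;
\item the terms of degree less than $N$ in the Taylor expansion of $C(\X)$ at a
given $\alpha\in\F^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lagrange interpolation, $[Z^l]C$ is an $\F$-linear combination of $E+1$ copies
of $C$ with constants substituted for $Z$. The second polynomial is
$\sum_{l<N}[Z^l]\,C(\alpha+Z(\X-\alpha))$.
\end{proof}

\subsection{Power Sums}

Let $P=\prod_{i=1}^k(Y-\varphi_i)$ be a monic polynomial over a field. Put
$p_l(P)=\sum_i\varphi_i^l$, and let $R(Z)=Z^kP(1/Z)=\prod_i(1-\varphi_iZ)$ be the
reversal of $P$.

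\begin{lemma}[Newton's identities]\label{lem:newton}
For every $l\ge1$,
\begin{equation}\label{eq:to}
   p_l(P)=[Z^l]\Bigl(-ZR'(Z)\sum_{b=0}^{l-1}(1-R(Z))^b\Bigr).
\end{equation}
If $k\le d$ and the characteristic is $0$ or greater than $d$, then
\begin{equation}\label{eq:from}
   P(1)=\sum_{c=0}^{d}\,[Z^c]\sum_{b=0}^{d}\frac1{b!}
        \Bigl(-\sum_{l=1}^{d}\frac{p_l(P)}{l}Z^l\Bigr)^b .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:to}, expand $1/R$ as a geometric series in
$-ZR'/R=\sum_{l\ge1}p_l(P)Z^l$. For \eqref{eq:from}, note that $P(1)=R(1)$ is the
sum of the coefficients of $Z^0,\dots,Z^d$ in $R$, and that in characteristic $0$
we have $R=\exp(-\sum_{l\ge1}p_l(P)Z^l/l)$. Thus \eqref{eq:from} is an identity in
$\mathbb Z[1/d!][\varphi_1,\dots,\varphi_k]$, and so it holds whenever $d!$ is
invertible.
\end{proof}

\subsection{The Sylvester Matrix}

For a polynomial $A(Y)$ of degree $k\ge1$ over a field, let $\Syl(A)$ be the
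$(2k-1)\times(2k-1)$ matrix of the map $(U,V)\mapsto UA+VA'$, where $\deg U<k-1$
and $\deg V<k$. Its entries are integer multiples of coefficients of $A$.

\begin{lemma}\label{lem:syl}
If the characteristic is $0$ or greater than $k$, and $A$ has $\rho$ distinct
roots, then $\Syl(A)$ has rank $k-1+\rho$.
\end{lemma}

\begin{proof}
The polynomial $A/\gcd(A,A')$ has degree $\rho$. A pair $(U,V)$ is in the kernel
exactly when $V$ is a multiple of this polynomial and $U=-VA'/A$. So the kernel has
dimension $k-\rho$.
\end{proof}

\section{Reducing to Monic Polynomials}\label{sec:product}

A \emph{direction} $\delta$ is a variable $X_i$ together with one of the words
``largest'' and ``smallest''. Given a nonzero $g\in\F[\X]$, let $e$ be the largest
or smallest exponent of $X_i$ in $g$, as $\delta$ prescribes. The \emph{slice}
$g_l$ is the sum of the terms of $g$ whose exponent of $X_i$ is at distance $l$
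from $e$. Thus $g=g_0+\dots+g_k$, with $g_0,g_k\ne0$ and $k\le\deg_{X_i}g$. Define
\[
   \face_\delta(g)=g_0,\qquad
   \monic_\delta(g)=Y^k+\frac{g_1}{g_0}Y^{k-1}+\dots+\frac{g_k}{g_0}\in\F(\X)[Y].
\]
The value of $\monic_\delta(g)$ at $Y=1$ is $g/\face_\delta(g)$.

Both operations are multiplicative. Indeed, $\sum_lg_lZ^l$ is obtained from $g$ by
substituting $X_i/Z$ (for ``largest'') or $X_iZ$ (for ``smallest'') for $X_i$, and
then multiplying by the power of $Z$ that gives a polynomial in $Z$ with nonzero
constant term. So $g\mapsto\sum_lg_lZ^l$ is multiplicative, and hence so are its
constant term and its reversal.

Given directions $\delta_1,\dots,\delta_r$, we write
\[
   g^{(0)}=g,\qquad g^{(j)}=\face_{\delta_j}(g^{(j-1)}),\qquad
   G_j=\monic_{\delta_j}(g^{(j-1)}).
\]
For the input $f$, the corresponding objects are called $f^{(j)}$ and $F_j$. Note
that $\deg G_j$ is at most the individual degree of $g$, and that the coefficients
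of $g^{(j)}G_j$ are the slices of $g^{(j-1)}$.

\begin{lemma}[Product formula]\label{lem:product}
Given a nonzero $s$-sparse $f$, one can find in polynomial time $r\le\log s$
directions such that each $F_j$ has positive degree and the following holds for
every factor $g$ of $f$. For all $j$, $g^{(j)}$ divides $f^{(j)}$ in $\F[\X]$ and
$G_j$ divides $F_j$ in $\F(\X)[Y]$. Moreover, $g^{(r)}$ is a single term of $g$,
and
\begin{equation}\label{eq:product}
   g=g^{(r)}\cdot G_1(1)\cdots G_r(1).
\end{equation}
\end{lemma}

\begin{proof}
If $f^{(j-1)}$ has at least two terms, some variable has two different exponents in
it. The two faces for this variable have no term in common, so one of them has at
most half of the terms. Let $\delta_j$ be its direction. After $r\le\log s$ rounds,
$f^{(r)}$ is a single term.

The divisibility claims follow from multiplicativity. In particular $g^{(r)}$
divides a single term, so it is one. Finally $G_j(1)=g^{(j-1)}/g^{(j)}$, and the
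product telescopes.
\end{proof}

\section{Factoring Monic Polynomials with Power Sums}\label{sec:monic}

In this section and the next, $\F$ has characteristic $0$ or greater than $d$. Fix
$\alpha\in\F^n$ and $N\ge1$. Let $\cO\subseteq\F(\X)$ be the ring of fractions
whose denominator is nonzero at $\alpha$, and let $\fm$ be the ideal of those that
vanish at $\alpha$. Two elements of $\cO$ are congruent modulo $\fm^N$ exactly when
their Taylor expansions at $\alpha$ agree in all degrees below $N$. For
$P\in\cO[Y]$, let $\bar P\in\F[Y]$ be the result of setting $\X=\alpha$.

Let $F\in\cO[Y]$ be monic, of degree between $1$ and $d$. The ring $\cO$ is a
localization of $\F[\X]$ and so has unique factorization. By Gauss's lemma, every
monic divisor of $F$ in $\F(\X)[Y]$ lies in $\cO[Y]$. By \eqref{eq:to}, its power
sums lie in $\cO$. Call $\alpha$ \emph{good for $F$} if $\bar F$ has as many
distinct roots as $F$.

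For a monic divisor $q$ of $\bar F$ in $\F[Y]$, the Chinese remainder theorem gives
a polynomial $w_q\in\F[Y]$ of degree less than $dN$ such that
\begin{equation}\label{eq:crt}
   w_q\equiv\frac{\mult_u(q)}{\mult_u(\bar F)}\pmod{u^N}
   \qquad\text{for every monic irreducible factor $u$ of $\bar F$.}
\end{equation}
Here $\mult_u$ is the multiplicity of $u$ as a factor. The denominators lie between
$1$ and $d$, so they are invertible in $\F$.

\begin{lemma}[Power sums of a factor]\label{lem:key}
Let $\alpha$ be good for $F$, let $G$ be a monic divisor of $F$, and write
$w_{\bar G}=\sum_bw_bY^b$. Then for all $l\ge1$,
\[
   p_l(G)\equiv\sum_bw_b\,p_{l+b}(F)\pmod{\fm^N}.
\]
\end{lemma}

\begin{proof}
Write $F=\prod_PP^{e_P}$ and $G=\prod_PP^{a_P}$, where $P$ runs over the distinct
monic irreducible factors of $F$ over $\F(\X)$. Each $P$ has degree at most $d$ and
is therefore separable, so $F$ has $\sum_P\deg P$ distinct roots. The polynomial
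$\prod_P\bar P$ has this degree and has the same set of roots as $\bar F$. Since
$\alpha$ is good, $\prod_P\bar P$ is square-free.

Fix $P$. It follows that $\bar P$ is a product of distinct irreducibles, each of
multiplicity $e_P$ in $\bar F$ and $a_P$ in $\bar G$. So \eqref{eq:crt} gives
$w_{\bar G}=a_P/e_P+\bar P^NV$ for some $V\in\F[Y]$. At a root $\varphi$ of $P$ we
have $\bar P(\varphi)=(\bar P-P)(\varphi)$, and hence
\[
   w_{\bar G}(\varphi)=\frac{a_P}{e_P}+E(\varphi),
   \qquad\text{where } E=(\bar P-P)^NV=\sum_bE_bY^b .
\]
The coefficients of $\bar P-P$ lie in $\fm$, so each $E_b$ lies in $\fm^N$.
Multiply by $e_P\varphi^l$ and sum over the roots of $P$:
\[
   \sum_bw_b\,e_P\,p_{l+b}(P)=a_P\,p_l(P)+e_P\sum_bE_b\,p_{l+b}(P)
   \equiv a_P\,p_l(P)\pmod{\fm^N}.
\]
Summing over $P$ proves the lemma.
\end{proof}

The congruence translates directly into a circuit.

\begin{lemma}\label{lem:circuit}
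Let $F=Y^k+(A_1/A_0)Y^{k-1}+\dots+A_k/A_0$, where $1\le k\le d$ and the $A_l$ are
$s$-sparse of individual degree at most $d$. Suppose that $A_0(\alpha)\ne0$ and
that $\alpha$ is good for $F$. Given the factorization of $\bar F$ and a monic
divisor $q$ of $\bar F$, one can construct in time $\poly(n,s,d,N)$ a
constant-depth circuit $C_q$ over $\F$, of size and degree $\poly(n,s,d,N)$, such
that
\[
   C_q\equiv G(1)\pmod{\fm^N}
   \qquad\text{for every monic divisor $G$ of $F$ with $\bar G=q$.}
\]
\end{lemma}

\begin{proof}
Compute $w_q=\sum_bw_bY^b$. The circuit has four stages, each correct modulo
$\fm^N$.
\begin{enumerate}
\item Compute the coefficients $A_l/A_0$ of $F$, replacing $1/A_0$ by the truncated
geometric series $A_0(\alpha)^{-1}\sum_{b<N}(1-A_0/A_0(\alpha))^b$, as
in~\cite{Str73}.
\item Compute $p_l(F)$ for $1\le l\le d+dN$ by \eqref{eq:to}.
\item Compute $p_l(G)$ for $1\le l\le d$ as $\sum_bw_b\,p_{l+b}(F)$, by
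Lemma~\ref{lem:key}.
\item Compute $G(1)$ by \eqref{eq:from}.
\end{enumerate}
The outputs of each stage are polynomials over $\F$ in its inputs, so the
congruences carry through. Each stage consists of a constant number of layers of
polynomially many sums and products, and at most one layer of coefficient
extractions (Lemma~\ref{lem:interp}). So each stage adds $O(1)$ to the depth and
increases the size and degree polynomially.
\end{proof}

\section{Listing All Factors When the Individual Degree Is Bounded}
\label{sec:main1}

We now prove Theorem~\ref{thm:main1}. The largest monomial dividing $f$ is read off
from the exponents, and we output it. Dividing by it does not change the
monomial-free factors, so assume that $f$ is monomial-free. Fix the directions
given by Lemma~\ref{lem:product}.

\begin{lemma}[Finding a good point]\label{lem:point}
In time $\poly(n,s^d)$ one can find $\alpha\in\F^n$ such that
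\begin{enumerate}
\item $f^{(j)}(\alpha)\ne0$ and $\alpha$ is good for $F_j$, for $1\le j\le r$;
\item $f|_{X_i=0}$ is nonzero at $\alpha$, for $1\le i\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $\Syl(f^{(j)}F_j)$ has fewer than $2d$ rows, and its entries are linear
combinations of the at most $s$ monomials of $f$. So it has at most $4^{2d}$
minors, each with at most $s^{2d}$ terms and individual degree at most $2d^2$.
Compute them all, in order of size, by Laplace expansion. This takes time
$\poly(n,s^d)$, since $s\ge2$. Let $\Delta_j$ be a nonzero minor of the largest
size. If $f^{(j)}$ and $\Delta_j$ are nonzero at $\alpha$, then setting $\X=\alpha$
preserves both the degree of $f^{(j)}F_j$ and the rank of its Sylvester matrix. By
Lemma~\ref{lem:syl}, $\alpha$ is then good for $F_j$.

It remains to find a point at which the $2r+n$ explicit nonzero polynomials
$f^{(j)}$, $\Delta_j$ and $f|_{X_i=0}$ are all nonzero. Fix the coordinates one at
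a time. At each step, a given polynomial becomes identically zero for at most
$2d^2$ values, so it is enough to try $2d^2(2r+n)+1$ values.
\end{proof}

For a polynomial $h$, let $h_{[i]}\in\F[X_i]$ denote the result of setting
$X_l=\alpha_l$ for all $l\ne i$.

\paragraph{Algorithm 1.}
Let $N=2nd+1$, and find $\alpha$ by Lemma~\ref{lem:point}. Factor
$\bar F_1,\dots,\bar F_r$. For each tuple $(q_1,\dots,q_r)$, where $q_j$ is a monic
divisor of $\bar F_j$, do the following.
\begin{enumerate}
\item Let $C$ be the product over $j$ of the circuits that Lemma~\ref{lem:circuit}
gives for $F_j$ and $q_j$.
\item For each $i$, compute the remainder $U_i$ of $X_i^d\,C_{[i]}$ modulo
$(X_i-\alpha_i)^N$. Skip the tuple if $X_i^{d+1}$ divides $U_i$. Otherwise define
$\mu_i$ so that $X_i^{d-\mu_i}$ is the largest power of $X_i$ dividing $U_i$.
\item Add to $\cL$ a circuit for the terms of degree less than $N$ in the Taylor
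expansion of $X_1^{\mu_1}\cdots X_n^{\mu_n}\,C$ at $\alpha$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Each $\bar F_j$ has at most $2^d$ monic divisors, so there are at most
$2^{dr}\le s^d$ tuples. By Lemmas~\ref{lem:circuit} and~\ref{lem:interp}, each tuple
takes time $\poly(n,s,d)$ and contributes at most one circuit, which is over $\F$
and has constant depth and size $\poly(n,s,d)$.

Let $g$ be a factor of $f$, scaled so that
$g^{(r)}=X_1^{\nu_1}\cdots X_n^{\nu_n}$. This is a term of $g$, so $\nu_i\le d$.
Consider the tuple $q_j=\bar G_j$. By Lemma~\ref{lem:circuit} and
\eqref{eq:product},
\begin{equation}\label{eq:approx}
   X_1^{\nu_1}\cdots X_n^{\nu_n}\,C\equiv g\pmod{\fm^N}.
\end{equation}

We claim that $\mu_i=\nu_i$ for all $i$. The constant
$c=\prod_{l\ne i}\alpha_l^{\nu_l}$ is nonzero, because $g^{(r)}$ divides $f^{(r)}$.
Restrict \eqref{eq:approx} to the $i$-th line and multiply by $X_i^{d-\nu_i}/c$:
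\[
   X_i^d\,C_{[i]}\equiv c^{-1}X_i^{d-\nu_i}\,g_{[i]}\pmod{(X_i-\alpha_i)^N}.
\]
The right side has degree at most $2d<N$, so it equals $U_i$. Also
$g_{[i]}(0)\ne0$, because $g|_{X_i=0}$ divides $f|_{X_i=0}$, which is nonzero at
$\alpha$. So the tuple is not skipped, and $\mu_i=\nu_i$.

Since $\deg g\le nd<N$, it follows from \eqref{eq:approx} that the circuit added in
step 3 computes $g$.
\end{proof}

\section{Listing Low Individual Degree Factors of General Sparse Polynomials}
\label{sec:main2}

In this section $\F$ is arbitrary and $n\ge2$. We may assume $d\le D$. Put
$B=\binom{D}{\le d}$ and $\sigma=\lfloor s^{4d^2\log n}\rfloor$. We apply the
product formula again, this time on a curve that passes through an interpolation
set. Combining the pieces after a variable reduction, and interpolating only
afterwards, follows~\cite{CS26,BKRS26}. We use two known algorithms.

\begin{theorem}[Sparse interpolation~\cite{KS01}; see also
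{\cite[Theorem 3.2]{CS26}}]\label{thm:ks}
Suppose $|\F|\ge\poly(n,\sigma,E)$. In deterministic time $\poly(n,\sigma,E)$ one
can construct a set $H\subseteq\F^n$ such that every $\sigma$-sparse polynomial of
individual degree at most $E$ can be recovered from its values on $H$, within the
same time bound. In particular, no such nonzero polynomial vanishes on all of $H$.
\end{theorem}

\begin{theorem}[Bivariate factoring~\cite{Kal85,Lec08,Lec10}]\label{thm:bivariate}
Let $A\in\F[T,Y]$ be nonzero, of degree at most $E$ in $T$ and at most $D$ in $Y$,
where $|\F|\ge\poly(E,D)$. Factoring $A$ into irreducibles in $\F(T)[Y]$ reduces,
in deterministic time $\poly(E,D)$, to factoring univariate polynomials of degree
at most $D$ over $\F$.
\end{theorem}

We also need the sparsity bound of~\cite{BSV20}. It is stated there with the degree
restriction on $f$, and~\cite{BKRS26} observed that a restriction on the factor is
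enough. We include the argument of~\cite{BSV20} in this form.

\begin{lemma}\label{lem:bsv}
If $g$ has individual degree at most $d$ and divides a nonzero $s$-sparse
polynomial $f$, then $g$ is $\sigma$-sparse.
\end{lemma}

\begin{proof}
The Newton polytope of $g$ is a Minkowski summand of that of $f$, so it has at most
$s$ vertices. Each exponent vector $e$ of $g$ is the mean of a distribution on
these vertices. Draw $t=\lfloor4d^2\log n\rfloor\ge3d^2\log n$ independent samples.
By Hoeffding's inequality, the probability that their average differs from $e$ by
at least $1/2$ in some coordinate is at most $2n\exp(-t/(2d^2))<1$. So $e$ is
obtained by rounding an average of $t$ vertices, and there are at most
$s^t\le\sigma$ such averages.
\end{proof}

\paragraph{Algorithm 2.}
Fix the directions given by Lemma~\ref{lem:product}, and let $H$ be the set from
Theorem~\ref{thm:ks} with $E=2D$. By Lagrange interpolation, find a curve
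$\gamma=(\gamma_1,\dots,\gamma_n)\in\F[T]^n$ of degree less than $|H|$ that passes
through every point of $H$ at a known value of $T$. Each $f^{(j)}\circ\gamma$ is
nonzero, so $F_j\circ\gamma\in\F(T)[Y]$ is defined. Factor it by
Theorem~\ref{thm:bivariate}. For each tuple $(Q_1,\dots,Q_r)$, where $Q_j$ is a
monic divisor of $F_j\circ\gamma$ of degree at most $d$, do the following.
\begin{enumerate}
\item Compute $W=(\gamma_1\cdots\gamma_n)^d\,Q_1(1)\cdots Q_r(1)\in\F(T)$. Skip the
tuple if $W$ is not a polynomial.
\item Evaluate $W$ at the values of $T$ that correspond to the points of $H$, and
run the algorithm of Theorem~\ref{thm:ks} on the results, stopping it at its time
bound.
\item If it returns a nonzero $\sigma$-sparse polynomial with coefficients in the
input field, divide this by its largest monomial divisor and add the result to
$\cL$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
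A monic polynomial of degree at most $D$ has at most $B$ monic divisors of degree
at most $d$, since each is determined by a choice of at most $d$ of its roots. So
there are at most $B^r\le B^{\log s}$ tuples. The preparation and the work for each
tuple take time $\poly(n,\sigma,D,B)$, and $D<B\le B^{\log s}$. This gives the
bounds on the running time and the length of the list.

Let $g$ be a monomial-free factor of $f$ of individual degree at most $d$. The
coefficients of $G_j$ and $F_j/G_j$ have denominators $g^{(j)}$ and $(f/g)^{(j)}$.
These divide $f^{(j)}$, so they do not vanish identically on $\gamma$. Hence
$Q_j=G_j\circ\gamma$ is a monic divisor of $F_j\circ\gamma$ of degree at most $d$.
For this tuple, \eqref{eq:product} gives
\[
   W=h\circ\gamma,\qquad\text{where } h=\frac{(X_1\cdots X_n)^d}{g^{(r)}}\cdot g .
\]
Since $g^{(r)}$ is a term of $g$, the fraction is a scalar times a monomial. So $h$
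is a polynomial of individual degree at most $2d$, and it is $\sigma$-sparse by
Lemma~\ref{lem:bsv}. Step 2 recovers $h$, and step 3 adds $g$ to $\cL$. The bound
on the number of factors follows from the length of $\cL$.
\end{proof}

\begin{remark}
As noted in~\cite{BKRS26}, the count is tight. When $s$ is a power of $2$, the
polynomial $\prod_{i=1}^{\log s}(X_i^D-1)$ from~\cite{CS26} has $s$ terms, and over
$\mathbb C$ it has exactly $B^{\log s}$ factors of individual degree at most $d$.
\end{remark}

\section{Open Questions}

Our proofs do not settle the two questions raised in~\cite{BKRS26}.
\begin{enumerate}
\item Can the entries that are not factors be removed from the two lists within
comparable time bounds?
\item Does Theorem~\ref{thm:main1} hold in characteristic at most $d$? Our argument
uses the hypothesis to count distinct roots, to divide by multiplicities in
\eqref{eq:crt}, and to invert Newton's identities in \eqref{eq:from}.
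\end{enumerate}

\end{document}
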